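\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\co}{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Standard facts}
\newtheorem{assumption}[theorem]{Standing assumption}

\begin{document}

\title[CAT$(0)$ and CAT$(-1)$ fillings by collapsing tori]{CAT$(0)$ and CAT$(-1)$ fillings\\ by collapsing tori onto spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Fujiwara and Manning that a $2\pi$--filling of a finite volume hyperbolic manifold with toral cusps has a locally CAT$(0)$ metric, which is locally CAT$(-\kappa)$ when the filling cores have dimension at most one (see Theorem \ref{t:filling}).

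The comparison inequality near the singular set is pulled back from a smooth Hadamard manifold, by means of the map which collapses a flat torus onto a round sphere. No theorem on the curvature of singular cones or warped products is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the higher-dimensional form of the Gromov--Thurston $2\pi$ theorem \cite{BlHo}. The original theorem puts a negatively curved metric on any Dehn filling of a cusped hyperbolic $3$--manifold along slopes longer than $2\pi$. Fujiwara and Manning \cite{FM} replaced the slopes by subtori of any dimension, in cusps of any dimension. The filled space is then usually singular, and they showed that it is still nonpositively curved in the sense of triangle comparison.

There are two things to do. One must bound the curvature of the singular model
\[ Z=[0,\infty)\times_{\cosh r}\E^k\times_{\sinh r}T, \]
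where $T$ is a flat torus of injectivity radius greater than $\pi$, and one must join this model to the cusp. In \cite{FM} the first step rests on the general theorem of Alexander and Bishop on warped products of metric spaces \cite{AB}, applied twice. The second uses an interpolation by arcs of ellipses, followed by a smoothing lemma of Agol. The recent work of Kelln and Manning on a related coning construction \cite{KM} also relies on \cite{AB} and on that interpolation.

We do both steps directly. If $T$ is replaced by the unit sphere of the same dimension, then $Z$ becomes a smooth Hadamard manifold $H$. Collapsing the complement of a $\pi$--ball in $T$ gives a $1$--Lipschitz map from $T$ to the sphere, and hence from $Z$ to $H$. By choosing the center of the ball, we can make this map preserve all distances from any given point of $Z$. That is enough to carry the CAT$(0)$ or CAT$(-1)$ inequality from $H$ back to $Z$. For the second step, we obtain each warping function from a first order differential equation, so that it is smooth and convex from the start.

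\subsection{Sources}
The theorem, the model $Z$ and the use of a doubly warped metric are taken from \cite{FM}, which builds on \cite{BlHo,Sc,MS}. The curvature bound for $Z$ is a known consequence of \cite{AB}, and for $k\leq 1$ of Berestovskii's cone theorem \cite[II.3.14]{BrHa}; only its proof here is offered as new. The exchange of fiber paths in Lemma \ref{l:collapse} is the ``fiber independence'' argument of Alexander and Bishop \cite[Section 4]{AB3}. The collapsing map itself is classical. It is familiar from enlargeability \cite{GL}, and is an instance of the spherical logarithm of a CAT$(1)$ space (cf.\ \cite{Ly}). Warping functions for Dehn filling are produced from second order equations in \cite{FKP}, and our first order equation is in the spirit of the radial coordinate used in \cite{An}. None of these works is needed in the proof.

\subsection{Outline}
Section \ref{s:results} contains the definitions and the statement. Section \ref{s:prelim} recalls triangle comparison and proves two routine lemmas on warped metrics. In Section \ref{s:metric} we treat the model, construct the warping functions, and prove the theorem. Section \ref{s:questions} raises a question about the method.

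\section{Statements of results}\label{s:results}

\subsection{Cones and fillings}
We use the terminology of \cite{FM}.

\begin{definition}[Partial cone]
Let $T$ be a totally geodesic subtorus, of positive dimension, in a flat $n$--torus $N$. The translates of $T$ are the fibers of a Riemannian submersion $N\to B$ onto a flat torus of dimension $k=n-\dim T$. The \emph{partial cone} $C(N,T)$ is obtained from $[0,1]\times N$ by collapsing each fiber in $\{0\}\times N$ to a point. The resulting copy of $B$ is its \emph{core}.
\end{definition}

\begin{assumption}\label{standing}
We fix $n\geq 2$ and a finite volume hyperbolic $(n+1)$--manifold $M$, all of whose ends are represented by disjoint toral cusps $E_1,\ldots,E_m$. Thus $N_i=\partial E_i$ is a flat torus, and $E_i$ is $(-\infty,0]\times N_i$ with the metric $dt^2+e^{2t}h_{N_i}$.\footnote{So the cusps are horospherical, as in \cite[Section 4.5]{FM}. The definition in \cite{FM} asks that $\partial E_i$ be flat, which is equivalent: a complete flat hypersurface of $\Hy^{n+1}$ invariant under a parabolic is a horosphere, by the Gauss equation if $n\geq 3$ and by \cite{Sa} if $n=2$.}
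\end{assumption}

Write $\overline M$ for the compact manifold which remains when the interiors of the cusps are deleted.

\begin{definition}[$2\pi$--filling]
Given totally geodesic subtori $T_i\subseteq N_i$ of positive dimension, the \emph{filling} $M(T_1,\ldots,T_m)$ is the result of attaching each $C(N_i,T_i)$ to $\overline M$ along $\{1\}\times N_i$. It is a \emph{$2\pi$--filling} if all closed geodesics in all the $T_i$ are longer than $2\pi$.
\end{definition}

\subsection{Main results}
The following is \cite[Theorem 2.7]{FM}.

\begin{theorem}\label{t:filling}
Under Assumption \ref{standing}, every $2\pi$--filling $M(T_1,\ldots,T_m)$ carries a complete path metric $d$ with these properties.
\begin{enumerate}
\item\label{fill1} Off the cores there is a Riemannian metric of negative sectional curvature, and $d$ is the completion of its path metric.
\item\label{fill2} The metric $d$ is locally CAT$(0)$.
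\item\label{fill3} If $\dim T_i\geq n-1$ for all $i$, then there is a $\kappa>0$ such that $d$ is locally CAT$(-\kappa)$.
\end{enumerate}
\end{theorem}

The construction also gives the next statement, whose first assertion contains \cite[Proposition 2.8]{FM}.

\begin{proposition}\label{p:extra}
The Riemannian metric in Theorem \ref{t:filling} can be chosen to be the given hyperbolic metric on all of $\overline M$. At the same time, each point of the $i$th core has a neighborhood isometric to a ball in
\[ [0,\infty)\times_{\cosh r}\E^{n-\dim T_i}\times_{\sinh r}T_i', \]
where $T_i'$ is a rescaled copy of $T_i$ with injectivity radius greater than $\pi$.
\end{proposition}

\begin{remark}
The theorem includes the $2\pi$ theorem \cite{BlHo}, Schroeder's cusp closing \cite{Sc} (all $T_i$ circles), and the construction of Mosher and Sageev \cite{MS} (all $T_i=N_i$). The local form in Proposition \ref{p:extra} is the one on which the study of visual boundaries in \cite[Section 5]{FM} is based. We do not revisit those applications.
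\end{remark}

\section{Preliminaries}\label{s:prelim}

A \emph{geodesic} in a metric space is a shortest path parametrized by arclength. We need the following from \cite{BrHa}.

\begin{facts}\label{facts}\
\begin{enumerate}
\item\label{f:stewart} A geodesic space is CAT$(0)$, respectively CAT$(-1)$, if and only if
\begin{align}
(s+t)\bigl(d(z,w)^2+st\bigr)&\leq t\,d(z,p)^2+s\,d(z,q)^2,\label{e:cat0}\\
\sinh(s+t)\cosh d(z,w)&\leq \sinh t\,\cosh d(z,p)+\sinh s\,\cosh d(z,q),\label{e:cat1}
\end{align}
respectively, for every point $z$ and every interior point $w$ of a geodesic from $p$ to $q$, where $s=d(p,w)$ and $t=d(w,q)$. This is the vertex-to-side form of the definition \cite[II.1.7]{BrHa}, since \eqref{e:cat0} is an equality in $\E^2$ and \eqref{e:cat1} is an equality in $\Hy^2$.
\item\label{f:riem} A Riemannian manifold with sectional curvatures at most $K\leq 0$ is locally CAT$(K)$. If it is complete and simply connected, then it is CAT$(K)$, and each Riemannian geodesic segment is the unique shortest path between its endpoints \cite[II.1A.6, II.4.1]{BrHa}.
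\item\label{f:balls} For $K\leq 0$, a ball in a CAT$(K)$ space is CAT$(K')$ for every $K'\geq K$ \cite[II.1.4, II.1.12]{BrHa}.
\end{enumerate}
\end{facts}

\subsection{Curvature of warped products}
The next formula is well known. We write $dx^2$ for the metric of $\E^k$.

\begin{lemma}\label{l:curv}
Let $(F,h_F)$ have constant curvature $K$, and let $f$ and $g$ be smooth positive functions of $r$. Every sectional curvature of $dr^2+g^2dx^2+f^2h_F$ is a convex combination of
\[ -\frac{f''}{f},\qquad -\frac{g''}{g},\qquad -\frac{f'g'}{fg},\qquad \frac{K-(f')^2}{f^2},\qquad -\frac{(g')^2}{g^2}. \]
The last number does not occur if $k\leq 1$.
\end{lemma}
\begin{proof}
A level set $\Sigma$ of $r$ is a Riemannian product, and its shape operator is multiplication by $g'/g$ on one factor and by $f'/f$ on the other. It is therefore parallel. By the Codazzi equation, the curvature operator preserves $\partial_r\wedge T\Sigma$ and $\Lambda^2T\Sigma$. On the first space the Riccati equation gives the eigenvalues $-f''/f$ and $-g''/g$. On the second the Gauss equation gives the remaining three, the last belonging to $\Lambda^2T\E^k$.
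\end{proof}

\subsection{Warping functions which vanish}\label{ss:degenerate}
Let $W$ be a connected manifold with boundary, and $h$ a smooth field of quadratic forms on $W$ which is positive definite in the interior. Suppose that each boundary component $N$ has a closed collar $[0,\delta]\times N$ on which
\begin{equation}\label{e:collar}
h=dr^2+g(r)^2h_B+f(r)^2h_T,\qquad f(0)=0<g(0)\leq g(r).
\end{equation}
Here $N$ is a flat manifold, fibered over a flat manifold $B$ by parallel copies of a torus $T$, and $h_B$ and $h_T$ are the parts of its metric normal and tangent to the fibers. Let $d(p,q)$ be the infimum of the $h$--lengths of Lipschitz paths from $p$ to $q$. Identifying points at distance zero gives a length space $\widehat W$.

\begin{lemma}\label{l:degenerate}
The map $W\to\widehat W$ is continuous. It collapses each fiber in $\partial W$ to a point, and makes no other identifications. It embeds the interior of $W$, with its Riemannian path metric, isometrically onto a dense subset.
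\end{lemma}
\begin{proof}
Continuity holds because $h$ is locally bounded above by a Riemannian metric, and density follows. Paths in a boundary fiber have length zero. An interior point is at positive distance from every other point. So are two boundary points in different fibers, because $h\geq dr^2+g(0)^2h_B$ on the collars. Finally, a path between interior points can be moved into the interior by replacing $r$ with $\max\{r,\epsilon\}$ in the collars. As $f$ and $g$ are continuous, any increase in length tends to zero with $\epsilon$.
\end{proof}

\section{The metric and the proof of Theorem \ref{t:filling}}\label{s:metric}

\subsection{The singular model}
Fix $k\geq 0$ and a flat torus $T$ of dimension $l\geq 1$ with injectivity radius greater than $\pi$. Give $P=[0,\infty)\times\E^k$ the metric $h_P=dr^2+\cosh^2r\,dx^2$. The model
\[ Z=[0,\infty)\times_{\cosh r}\E^k\times_{\sinh r}T \]
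is the space $\widehat W$ associated to $W=P\times T$ with the form $h_P+\sinh^2r\,h_T$. We call $\{r=0\}$ the \emph{core} of $Z$, and the image $P_\theta$ of $P\times\{\theta\}$ a \emph{page}. Every page contains the core. Closed bounded subsets of $Z$ are images of compact subsets of $W$, so $Z$ is a proper length space, and hence geodesic.

We compare $Z$ with the manifold $H=\Hy^{l+1}\times\E^k$, carrying the metric
\[ h_{\Hy^{l+1}}+\cosh^2r\,dx^2, \]
where $r$ is now the distance from an origin in $\Hy^{l+1}$. This metric is smooth, since $\cosh r$ is. In polar coordinates, a point of $H$ is a pair $(b,\omega)\in P\times S^l$, with $\omega$ irrelevant when $r=0$, and the metric reads $h_P+\sinh^2r\,h_{S^l}$.

\begin{lemma}\label{l:H}
The manifold $H$ is complete, simply connected and nonpositively curved. If $k\leq 1$, its curvature is $-1$.
\end{lemma}
\begin{proof}
It is diffeomorphic to $\R^{l+1+k}$, and its metric dominates the complete product metric. Where $r>0$, the numbers in Lemma \ref{l:curv} are $-1,-1,-1,-1$ and $-\tanh^2r$. The conclusions extend to $r=0$ by continuity.
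\end{proof}

\begin{lemma}\label{l:collapse}
For each $\theta\in T$ there is a $1$--Lipschitz map $\Phi\co Z\to H$ such that
\[ d(\Phi(p),\Phi(q))=d(p,q)\qquad\text{for all }p\in P_\theta\text{ and }q\in Z. \]
Moreover $\Phi$ is smooth near each point of $P_\theta$ outside the core.
\end{lemma}
\begin{proof}
Pick $o\in S^l$. The $\pi$--ball about $\theta$ in $T$ has polar coordinates $(\alpha,\xi)$, in which its metric is $d\alpha^2+\alpha^2d\xi^2$. Let $\phi\co T\to S^l$ send each point of this ball to the point with the same polar coordinates about $o$, and the rest of $T$ to $-o$. The metric of the sphere is $d\alpha^2+\sin^2\alpha\,d\xi^2$, so $\phi$ is $1$--Lipschitz. It is smooth near $\theta$. Define
\[ \Phi(b,\eta)=(b,\phi(\eta)),\qquad b\in P,\ \eta\in T. \]
This map does not increase lengths, so it is $1$--Lipschitz, and it is smooth where claimed.

Let $p=(b,\theta)$ and $q=(b',\theta')$. Let $\gamma$ be the geodesic of $H$ from $\Phi(p)$ to $\Phi(q)$, and let $\beta$ be its $P$--coordinate. It remains to join $p$ to $q$ by a path no longer than $\gamma$.

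Suppose first that $\gamma$ meets $\{r=0\}$. Follow $\beta$ in the page $P_\theta$ until it reaches the core, and from then on follow it in the page $P_{\theta'}$. This path has the length of $\beta$, which is at most that of $\gamma$.

Otherwise $\gamma=(\beta,\omega)$, where $\omega$ is a path in $S^l$ from $o$ to $\phi(\theta')$. We claim that $\phi(\theta')\neq -o$. Indeed, the involution of $S^l$ with fixed set $\{o,-o\}$ induces an isometry of $H$. If $\phi(\theta')=-o$, this isometry would fix the endpoints of $\gamma$, and hence all of $\gamma$. Then $\omega$ would be a path from $o$ to $-o$ within $\{o,-o\}$, which is impossible. So $\theta'$ lies in the $\pi$--ball about $\theta$, and
\[ d_T(\theta,\theta')=d_{S^l}(o,\phi(\theta'))\leq\operatorname{length}(\omega). \]
Let $\eta$ travel along a shortest segment from $\theta$ to $\theta'$ with the speed of $\omega$, and stop on arrival. Then $(\beta,\eta)$ joins $p$ to $q$ and is no longer than $\gamma$.
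\end{proof}

\begin{theorem}\label{t:model}
The space $Z$ is CAT$(0)$. If $k\leq 1$, it is CAT$(-1)$.
\end{theorem}
\begin{proof}
Let $\sigma$ be a geodesic of $Z$ from $p$ to $q$, let $w$ be an interior point of $\sigma$, and let $z\in Z$. If $w$ is outside the core, let $P_\theta$ be the page containing $w$. If $w$ is in the core, let $P_\theta$ be a page containing $p$. In both cases $w\in P_\theta$, so the map $\Phi$ of Lemma \ref{l:collapse} preserves distances from $w$.

We claim that $\Phi\circ\sigma$ is a geodesic. If $w$ is in the core, this holds because the $1$--Lipschitz map $\Phi$ also preserves distances from $p$. If $w$ is outside the core, then the two halves of $\Phi\circ\sigma$ on either side of $\Phi(w)$ are geodesics, for the same reason with $w$ in place of $p$. They meet without a corner, since $\sigma$ and $\Phi$ are both smooth near $w$. So $\Phi\circ\sigma$ is a Riemannian geodesic of $H$, and it is minimizing by Lemma \ref{l:H} and \ref{facts}.\eqref{f:riem}.

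Thus applying $\Phi$ to $p,w,q,z$ leaves $s$, $t$ and $d(z,w)$ unchanged, and does not increase $d(z,p)$ or $d(z,q)$. By Lemma \ref{l:H} and \ref{facts}.\eqref{f:riem}, the four image points satisfy \eqref{e:cat0}, and they satisfy \eqref{e:cat1} if $k\leq 1$. The same inequalities therefore hold for $p,w,q,z$, and \ref{facts}.\eqref{f:stewart} finishes the proof.
\end{proof}

\subsection{The warping functions}

\begin{lemma}\label{l:warp}
For each $c\in(0,1)$ there are $R,a>0$ and smooth functions $f,g$ on $[0,R]$ such that
\begin{enumerate}
\item $f=c\sinh r$ and $g=a\cosh r$ near $0$,
\item $f=g=e^{r-R}$ near $R$, and
\item $f$, $g$ and their first two derivatives are positive on $(0,R]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $c<1$, there is a smooth nonincreasing $\psi\co[0,1]\to[0,1]$, equal to $1$ near $0$ and to $0$ near $1$, with $c^2\psi'>-1$. Solve
\[ f'=\sqrt{f^2+c^2\psi(f^2)},\qquad f(0)=0. \]
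The right side is a smooth positive function of $f\in[0,1]$, so $f$ increases to $1$ at some finite time $R$. Near $0$ the solution is $c\sinh r$, and near $R$ it is $e^{r-R}$. Differentiating gives $f''=\bigl(1+c^2\psi'(f^2)\bigr)f$, which is positive for $r>0$.

Next choose a smooth nondecreasing function $u$ on $[0,R]$, equal to $\tanh r$ near $0$ and to $1$ near $R$. Solve
\[ g'=ug,\qquad g(R)=1. \]
Then $g$ is positive and has the required form at both ends. For $r>0$ we have $u>0$, so $g'>0$ and $g''=(u'+u^2)g>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:filling} and Proposition \ref{p:extra}}
We describe the construction in one cusp and omit the index $i$. Let $L>2\pi$ be the length of a shortest closed geodesic in $T$, and choose $c$ with $2\pi/L<c<1$. The torus $T'=(T,c^2h_T)$ has injectivity radius $cL/2>\pi$. Take $R,a,f,g$ from Lemma \ref{l:warp}, and put $r=t+R$. The metric of the cusp is then
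\[ dr^2+e^{2(r-R)}(h_B+h_T),\qquad r\leq R. \]
Discard the part where $r<0$, and on $[0,R]\times N$ use instead
\[ h=dr^2+g(r)^2h_B+f(r)^2h_T. \]
This agrees with the hyperbolic metric near $r=R$. Doing the same in every cusp, we obtain a compact manifold $W\supset\overline M$ with a smooth form $h$ as in Section \ref{ss:degenerate}, equal to the hyperbolic metric on $\overline M$.

By Lemma \ref{l:degenerate} there is a continuous bijection from the compact space $M(T_1,\ldots,T_m)$ to the metric space $\widehat W$. It is a homeomorphism, and we let $d$ be the resulting complete path metric on the filling. By the same lemma, $d$ is the completion of the Riemannian path metric of $h$ on the complement of the cores.

Over a small ball $D\subset B$, the torus $N$ is a Riemannian product $D\times T$. So Lemma \ref{l:curv} applies with $K=0$, and by Lemma \ref{l:warp} all five numbers are negative for $0<r\leq R$. This proves \eqref{fill1}. By \ref{facts}.\eqref{f:riem}, it also shows that each point $y$ outside the cores has a CAT$(-\kappa_y)$ neighborhood for some $\kappa_y>0$.

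Now let $y$ be a point of a core $B$, let $k=\dim B$, and center $D$ at $y$. For small $\delta$, the form $h$ on $U=[0,\delta)\times D\times T$ is
\[ dr^2+\cosh^2r\,(a^2h_B)+\sinh^2r\,(c^2h_T). \]
After rescaling $D$ by $a$, this is the form defining the model $Z$ with torus $T'$. In either space, distances between points close to $y$ are computed by paths in $U$, since paths which leave $U$ have length bounded below. Hence a small ball about $y$ is isometric to a ball in $Z$, which completes the proof of Proposition \ref{p:extra}. By Theorem \ref{t:model} and \ref{facts}.\eqref{f:balls}, this ball is CAT$(0)$, and it is CAT$(-1)$ if $k\leq 1$. This proves \eqref{fill2}.

Under the hypothesis of \eqref{fill3} every core has $k\leq 1$, so every point $y$ of the filling is the center of an open CAT$(-\kappa_y)$ ball with $\kappa_y>0$. Finitely many of these balls cover the filling, and the least of their constants $\kappa_y$ serves as $\kappa$. \qed

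\section{A further question}\label{s:questions}
Fujiwara and Manning point out the difficulty of extending their construction to complex and quaternionic hyperbolic manifolds \cite[Section 6]{FM}. The cusp cross sections there are not flat, and the metrics are not of the form \eqref{e:collar}. The proof of Theorem \ref{t:model}, however, uses little beyond the existence of the maps in Lemma \ref{l:collapse}.

\begin{question}
Do fillings of complex hyperbolic cusps have singular models whose curvature can be bounded by similar maps to smooth Hadamard manifolds?
\end{question}

\end{document}
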